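\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\TLR}{\mathbf{TLR}}
\newcommand{\all}{\mathrm{top}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\f}[1]{\underline{#1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Gr}{\mathfrak G}
\newcommand{\Reg}{\mathcal R}
\newcommand{\jump}{\sqsubset}
\newcommand{\dn}{{\downarrow}}

\title{Path-Reachability and Cantor Derivative\\ over Arbitrary Topological Spaces}
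\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gagarin and Fern\'andez-Duque axiomatized the modal logic of Cantor derivative and path-reachability over $T_1$ spaces, proved it decidable, and left the case of arbitrary spaces open. We remove the separation hypothesis: we give sound and complete calculi for all topological spaces, for $T_0$ spaces and for $T_D$ spaces. These three logics, and the $T_1$ logic as well, are shown to be \textsc{ExpTime}-complete. Our calculi contain an infinite family of axioms, and we prove that this is unavoidable: unlike the $T_1$ logic, none of the three is finitely axiomatizable.
\end{abstract}

\section{Introduction}

A modal diamond can be read in a topological space either as closure or as Cantor derivative~\cite{MT44}. The first reading gives $\mathbf{S4}$. The second is sensitive to separation: it gives $\mathbf{wK4}$ for all spaces, $\mathbf{K4}$ for $T_D$ spaces~\cite{BB07}, and a logic strictly between the two for $T_0$ spaces~\cite{BEG11}.

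The formula $\gamma(\phi,\psi)$ says that some path leads from the current point through $\phi$ to $\psi$. This modality comes from model checking on polyhedra~\cite{BCGGLM22}, and its logics over polyhedra and over Alexandroff spaces were found in~\cite{BBCFG24}. Gagarin and Fern\'andez-Duque~\cite{GF26} treated general spaces. For $\gamma$ with closure they axiomatized the logic of all spaces, a result later extended to invertible dynamical systems~\cite{BBCFG26}. Their main theorem concerns $\gamma$ with the derivative: a finite calculus $\TLR$ is sound and complete for $T_1$ spaces and for metric spaces, and is decidable. They showed that its axioms miss some principles valid without $T_1$, and left the logic of all spaces open. To our knowledge, neither the decidability of that logic nor the complexity of $\TLR$ has been determined since.

We settle these questions. We axiomatize the logics of all spaces, of $T_0$ spaces and of $T_D$ spaces (Theorem~\ref{T:complete}). We show that they and $\TLR$ are \textsc{ExpTime}-complete (Theorem~\ref{T:complexity}). Finally, we show that the three new logics have no finite axiomatization (Theorem~\ref{T:nfa}). The main new phenomenon is that a path resting at a point $c$ can be rerouted through any point whose closure contains $c$, and that infinitely many such changes can be made at once.

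We use the completeness theorems of~\cite{GF26} as black boxes, and we borrow two more things from that paper. One is the construction of labeled paths by concatenation, infinite repetition and shuffling along the Cantor set. Such operations go back to L\"auchli and Leonard~\cite{LL66} and underlie Reynolds' mosaics for temporal logic over the reals~\cite{Rey10}. The other is the gluing of these paths into a tree, together with the suggestion to add Sierpi\'nski edges. Our decision procedure is an elimination in the style of Pratt~\cite{Pra79}. For related \textsc{ExpTime} bounds on logics with a connectedness predicate, see~\cite{KPWZ10}.

\section{Preliminaries}

\textbf{Topology.}
For points of a space, write $x\le y$ if $x\in\cl\{y\}$. A space is $T_0$ if $\le$ is antisymmetric, $T_D$ if each point is isolated in its closure, and $T_1$ if $\le$ is equality. A \emph{path} is a continuous map defined on $[0,1]$. We use the following facts freely.
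\begin{itemize}
\item If $\pi$ is a path and $x\le\pi(0)$, then changing $\pi(0)$ to $x$ gives a path.
\item If $\pi[(0,1)]$ lies in a discrete subspace, then it is a single point $y$, and $\pi(0)\le y$.
\item If $U$ is open and $U\cap D=\{x\}$, then $U\cap\cl D\subseteq\cl\{x\}$.
\item (Sierpi\'nski's theorem~\cite[6.1.27]{Eng89}.) If a compact interval is the union of countably many pairwise disjoint closed sets, then at most one of them is nonempty.
\end{itemize}

\textbf{Language and semantics.}
Formulas are built from variables and $\bot$ with $\to$, $\Box$ and $\gamma$. A \emph{model} is a space with a valuation $\val\cdot$. We put $x\in\val{\Box\phi}$ if $U\setminus\{x\}\subseteq\val\phi$ for some open $U\ni x$. We put $x\in\val{\gamma(\phi,\psi)}$ if some path $\pi$ has $\pi(0)=x$, $\pi[(0,1)]\subseteq\val\phi$ and $\pi(1)\in\val\psi$.

\textbf{Abbreviations.}
Let $\Diamond\phi:=\neg\Box\neg\phi$, $\boxdot\phi:=\phi\wedge\Box\phi$ (interior), $\overline\phi:=\phi\vee\Diamond\phi$ (closure), $\gamma(\phi):=\gamma(\phi,\top)$ and $\widehat\gamma(\phi,\psi):=\phi\wedge\gamma(\phi,\phi\wedge\psi)$. A \emph{c-formula} is one in which $\Box$ is used only through $\boxdot$. A \emph{discrete formula} is one of the form $\theta\wedge\Box\neg\theta$; it always defines a discrete subspace. The letters $\delta$ and $\eps$ range over discrete formulas.

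\textbf{Known results.}
The following axioms and rule are from~\cite{GF26}.
\begin{itemize}
\item[(A0)] $\gamma(\phi,\psi_1\vee\psi_2)\to\gamma(\phi,\psi_1)\vee\gamma(\phi,\psi_2)$;
\item[(A1)] $\gamma(\phi,\phi\wedge\gamma(\phi,\psi))\to\gamma(\phi,\psi)$;
\item[(A2)] $\phi\to\gamma(\phi,\phi)$;
\item[(A3)] $\neg\gamma(\bot,\top)$;
\item[(A4)] $\gamma(\phi,\neg\gamma(\phi,\psi))\to\neg\psi$;
\item[(A5)] $\gamma(\phi,\psi)\to\gamma(\phi\wedge\gamma(\phi,\psi),\psi)$;
\item[(A6)] $\boxdot\psi\wedge\gamma(\phi,\chi)\to\gamma(\phi\wedge\boxdot\psi,(\phi\wedge\neg{\boxdot}\psi)\vee\chi)$;
\item[(A7)] $\widehat\gamma\big(\chi\wedge(\boxdot\phi_1\vee\boxdot\phi_2)\wedge(\widehat\gamma(\chi\wedge\boxdot\phi_1,\psi)\vee\widehat\gamma(\chi\wedge\boxdot\phi_2,\psi)\to\psi),\psi\big)\to\psi$;
\item[(A8)] $\gamma(\phi\wedge\Box\neg\phi,\top)\to\phi$;
\item[(Mon)] from $\phi\to\phi'$ and $\psi\to\psi'$ infer $\gamma(\phi,\psi)\to\gamma(\phi',\psi')$.
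\end{itemize}

\begin{theorem}[\cite{GF26}]\label{T:GF}
\emph{(1)} A c-formula is valid in all spaces iff it is derivable from $\mathbf{S4}$ for $\boxdot$, (A0)--(A7) and (Mon).
\emph{(2)} A formula is valid in all $T_1$ spaces iff it is derivable in the calculus $\TLR$, which consists of $\mathbf{K4}$, (A0)--(A8) and (Mon).
\end{theorem}

\section{Axiomatization}

This section introduces our calculi and proves them sound. Recall that $\mathbf{wK4}$ is the normal modal logic with the axiom $\boxdot\phi\to\Box\Box\phi$.

\begin{definition}
The calculus $\TLR_\all$ consists of $\mathbf{wK4}$, (A0)--(A7), (Mon) and the following axioms, where $n\ge0$:
\begin{itemize}
\item[(B1)] $\gamma(\delta\wedge\gamma(\phi,\psi))\to\gamma(\phi,\psi)$;
\item[(B2)] $\delta\to\Box(\Diamond\delta\to\gamma(\delta))$;
\item[(B3)] $\gamma\big(\phi\vee(\delta\wedge\Diamond(\eps\wedge\phi\wedge\Diamond\delta)),\psi\big)\to\gamma(\phi,\psi)$;
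\item[(B4$_n$)] $\gamma\Big(\phi\wedge\Big(\chi\vee\bigvee_{i=1}^n\big(\delta_i\wedge\neg\gamma(\phi\wedge\neg\overline{\delta_i})\wedge\gamma(\eps_i\wedge\chi)\big)\Big),\psi\Big)\to\gamma(\chi,\psi)$.
\end{itemize}
We obtain $\TLR_0$ by adding $\neg(\delta\wedge\Diamond(\eps\wedge\Diamond\delta))$, and $\TLR_D$ by adding $\Box\phi\to\Box\Box\phi$. We put $\TLR_1:=\TLR$. For $\kappa=\all,0,D,1$, a \emph{$\kappa$-space} is an arbitrary, $T_0$, $T_D$ or $T_1$ space, respectively.
\end{definition}

A special case of (B1) appears in~\cite{GF26} as a valid formula that their other axioms miss once (A8) is dropped. The axiom of $\TLR_0$ is a variant of the one in~\cite{BEG11}.

\begin{proposition}\label{P:sound}
Each $\TLR_\kappa$ is sound for $\kappa$-spaces.
\end{proposition}
\begin{proof}
In view of Theorem~\ref{T:GF} and~\cite{BB07}, only the new axioms need attention.

(B1): The antecedent at $x$ gives $y\ge x$ with $y\in\val{\gamma(\phi,\psi)}$. Move the start of the path at $y$ to $x$.

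(B2): Let $U$ be open with $U\cap\val\delta=\{x\}$. Every $y\in U\cap\val{\Diamond\delta}$ satisfies $y\le x$, and hence $\gamma(\delta)$.

(B3): Let $x$ satisfy $\delta\wedge\Diamond(\eps\wedge\phi\wedge\Diamond\delta)$, take $U$ as above, and pick $y\in U\setminus\{x\}$ satisfying $\eps\wedge\phi\wedge\Diamond\delta$. Then $y\le x$. So $x$ lies in every neighborhood of $y$, and $x\in\cl\val\eps$ gives $x\le y$. Thus $x$ and $y$ have the same neighborhoods, and every visit of a path to $x$ may be replaced by a visit to $y$. The same argument proves the axiom of $\TLR_0$ in $T_0$ spaces.

(B4$_n$): Let $\pi$ witness the antecedent, and let $K$ be the set of $t\in(0,1)$ such that $\pi(t)$ satisfies the big disjunction. The set $\pi[K]$ is countable, because the fibers of $\pi$ over $\val{\delta_i}$ are disjoint open subsets of the separable space $\pi^{-1}\val{\delta_i}$. For $c\in\pi[K]$, fix $u_c\in\val\chi$ with $c\le u_c$, and put $F_c:=\pi^{-1}[\cl\{c\}]$. No path starting at $c$ continues inside $\val\phi\setminus\cl\{c\}$, since an initial part of it would witness $\gamma(\phi\wedge\neg\overline{\delta_i})$. Therefore:
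\begin{itemize}
\item[(i)] each $t\in K$ is a limit point of $F_{\pi(t)}$ from both sides;
\item[(ii)] if $c,c'\in\pi[K]$ and $c\le c'$, then $c'\le c$.
\end{itemize}
Enumerate $\pi[K]$. We choose pairwise disjoint open intervals with endpoints outside $K$, finitely many for each $c$ in turn. When $c$ is treated, the complement of the earlier intervals is a finite union of closed intervals $L$ with endpoints outside $K$. In each $L$ that meets $K\cap\pi^{-1}(c)$, choose the interval $(\min(F_c\cap L),\max(F_c\cap L))$. By (i), it covers $K\cap\pi^{-1}(c)\cap L$. An endpoint of it lying in $K$ would be interior to $L$ and, by (i) and (ii), a two-sided limit point of $F_c$. This is impossible, so the construction continues.

Let $\pi'$ equal $u_c$ on the intervals chosen for $c$, and $\pi$ elsewhere. The intervals cover $K$, so $\pi'[(0,1)]\subseteq\val\chi$. For continuity, let $t$ lie in no chosen interval, let $U\ni\pi(t)$ be open, and let $V\ni t$ be an interval with $\pi[V]\subseteq U$. A chosen interval that meets $V$ has an endpoint $r\in V$, and $\pi(r)\le u_c$ gives $u_c\in U$. So $\pi'[V]\subseteq U$.
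\end{proof}

By Theorem~\ref{T:GF}(2), $\TLR_1$ extends $\TLR_D$. Since $\mathbf{wK4}$ proves the $\mathbf{S4}$ principles for $\boxdot$, each $\TLR_\kappa$ derives every substitution instance of a valid c-formula; we call this \emph{c-reasoning}. Note also that $\delta\wedge\chi$ is provably equivalent to a discrete formula for every $\chi$, because $\vdash\delta\to\Box\neg\delta$.

\section{Quasimodels}

Here we define the finite objects that mediate between the calculi and the spaces. Section~\ref{S:canonical} shows that every consistent formula occurs in one of them, and Section~\ref{S:tree} turns them into models. Fix $\kappa$ and a finite set $\Sigma$ of formulas closed under subformulas.

\textbf{States.}
Put $\Sigma_\Box:=\{\theta:\Box\theta\in\Sigma\}$. For $\theta\in\Sigma_\Box$, we treat $\delta_\theta:=\neg\theta\wedge\Box\theta$ as a discrete formula. The letter $\xi$ always denotes a formula $\gamma(\alpha,\beta)\in\Sigma$. Each $\xi$ gives three \emph{regions}
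\[
\xi^0:=\alpha,\qquad \xi^+:=\alpha\wedge\xi,\qquad \xi^-:=\alpha\wedge\neg\xi.
\]
Let $\Reg$ be the set of regions, and put $\Reg':=\Reg\cup\{\delta_\theta\wedge A:\theta\in\Sigma_\Box,\ A\in\Reg\}$. A \emph{type} is a set $m\subseteq\Sigma$ that respects $\bot$ and $\to$. It assigns truth values to Boolean combinations of $\Sigma$. Put
\[
O(m):=\{\theta\in\Sigma_\Box:\Box\theta\in m,\ \theta\in m\},\qquad I(m):=\{\theta\in\Sigma_\Box:\Box\theta\in m,\ \theta\notin m\}.
\]

\begin{definition}
A \emph{state} $x$ consists of a nonempty set of types, its \emph{members}, and a set $G(x)\subseteq\Reg'$. Write $x\models\chi$ if some member satisfies $\chi$, and put $J(x):=\{A\in\Reg:\delta_\theta\wedge A\in G(x)\text{ for some }\theta\}$. We require:
\begin{itemize}
\item[(S1)] Either $x$ has a single member $m$ and $I(m)=\varnothing$ ($x$ is \emph{reflexive}), or $I(m)\neq\varnothing$ for all members ($x$ is \emph{irreflexive}). Distinct members $m,m'$ satisfy $O(m)=O(m')$ and $I(m)\subseteq m'$. If $\kappa\ne\all$, there is only one member.
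\item[(S2)] If $A\in\Reg'$ and $x\models A$, then $A\in G(x)$. Also $J(x)\subseteq G(x)$.
\item[(S3)] A member contains $\xi$ iff $\xi^+\in G(x)$. If $x\models\beta$ or $x\models\xi^+$, then $\xi^-\notin G(x)$. If $G(x)$ contains $\xi^0$, then it contains $\xi^+$ or $\xi^-$, and the same holds for $J(x)$.
\end{itemize}
\end{definition}

A state describes a class of topologically indistinguishable points, and $G(x)$ lists the sets into which a path may start. If $x$ is irreflexive and satisfies a region $A$, then $A\in J(x)$. If $x\models\alpha$, then $G(x)$ contains exactly one of $\xi^+,\xi^-$, namely the one that $x$ satisfies. We call its sign the \emph{color} of $x$, the formula $\xi$ being understood.

Let $O(x)$ be the common value of $O$ on the members, and let $I(x)$ be the union of their sets $I(m)$. Put
\[
\Up(x):=\{y:O(x)\cup I(x)\subseteq O(y)\}.
\]
So $x\in\Up(x)$ iff $x$ is reflexive. For $\kappa\ne1$, write $x\jump y$ if $y\in\Up(x)$, $y$ is irreflexive and $G(y)\subseteq G(x)$. For $\kappa=1$, let $\jump$ be empty. In all cases $\jump$ is a strict partial order.

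\textbf{Arcs.}
Consider a map $\lambda$ from $[0,1]$ to states, whose values we call \emph{labels}, together with a family of pairwise disjoint open intervals in $(0,1)$, called \emph{plateaus}. A time is \emph{sharp} if it lies on no plateau. For a region $A$, a time $t$ is an \emph{$A$-obstacle} if either $t$ is sharp and $\lambda(t)\not\models A$, or $t$ lies on a plateau and $A\notin J(\lambda(t))$. A set of times is \emph{$A$-clear} if it contains no $A$-obstacle.

\begin{definition}
Such a $\lambda$ is an \emph{arc} if:
\begin{itemize}
\item[(R1)] on each plateau $(r,s)$ it has a constant value $y$, with $\lambda(r)\jump y$ and $\lambda(s)\jump y$;
\item[(R2)] each sharp $t$ has a punctured neighborhood with all labels in $\Up(\lambda(t))$;
\item[(R3)] if $(r,s)$ is $A$-clear, then $A\in G(\lambda(r))\cap G(\lambda(s))$;
\item[(R4)] if $(r,s)$ is $\xi^0$-clear, then it is $\xi^+$-clear or $\xi^-$-clear.
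\end{itemize}
A \emph{loop} at $w$ is an arc $\ell$ with $\ell(0)=\ell(1)=w$; it is \emph{$A$-clear} if $[0,1]$ is. The loop \emph{feeds} $x$ if $A\in G(x)$ for every region $A$ for which it is clear. The \emph{lead} from $x$ along $\ell$ has the value $x$ at $0$ and a copy of $\ell$ on each interval $[\frac1{i+1},\frac1i]$.
\end{definition}

A plateau will be collapsed to a single point, which a path may bypass through a point above it. This is why obstacles on plateaus are defined through $J$.

\begin{definition}
Given a set $H$ of states, the \emph{tame arcs} are generated by the following rules, using only states from $H$.
\begin{itemize}
\item[(C1)] A constant map with a reflexive value and no plateaus is tame.
\item[(C2)] If $x\jump y$ and $z\jump y$, then the arc $\langle x,y,z\rangle$ from $x$ to $z$ with the single plateau $(0,1)$, labeled $y$, is tame.
\item[(C3)] Reverses and concatenations of tame arcs are tame.
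\item[(C4)] If $\lambda$ is tame and $x\jump\lambda(0)$, then changing $\lambda(0)$ to $x$ gives a tame arc.
\item[(C5)] If a tame loop feeds $x$ and has all labels in $\Up(x)$, then the lead from $x$ along it is tame.
\item[(C6)] Let $\ell_1,\dots,\ell_k$, $k\ge2$, be tame loops at reflexive states $w_1,\dots,w_k$, with all labels of all loops in every $\Up(w_i)$. Suppose that whenever all $\ell_i$ are $\xi^0$-clear, all $w_i$ have the same color. Put copies of the loops on the closures of the gaps of the Cantor set, so that each $\ell_i$ occurs between any two gaps. Label $1$ by $w_2$ and all remaining times by $w_1$. This \emph{shuffle} is tame.
\end{itemize}
\end{definition}

\begin{lemma}
Tame arcs are arcs. A lead from $x$ along any loop that feeds $x$ satisfies (R1)--(R4), except possibly (R2) at $0$.
\end{lemma}
\begin{proof}
Rules (C1), (C2) and (C4) are immediate from (S2), (S3) and the definition of $\jump$, and reversal is trivial. For a concatenation, only (R4) needs proof. If a $\xi^0$-clear interval contains the junction, then by (R3) the signs that (R4) gives for its two halves both equal the color of the junction.

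For a lead, times $t>0$ are handled as for concatenations. An interval $(0,s)$ contains a copy of the loop, so (R3) at $0$ holds because the loop feeds $x$. Condition (R4) for $(0,s)$ follows from (R4) for the intervals $(r,s)$ with $r>0$.

For a shuffle, (R1) and (R2) are clear. An open interval either lies in a gap or contains copies of all the loops. In the second case, if it is $A$-clear, then so is every loop, and $A\in G(z)$ for every label $z$ of the shuffle. If it is $\xi^0$-clear, then each $\ell_i$ is clear for the color of $w_i$, and these colors agree.
\end{proof}

For $S\subseteq H$, call $x,y\in H$ \emph{$S$-linked} if $x\jump y$, or $y\jump x$, or some tame arc from $x$ to $y$ has all interior labels in $S$. Let $\Gr(S)$ be the graph on $S$ whose edges are the $S$-links.

\textbf{Zones.}
In a space that is not $T_D$, points of $\cl\{c\}$ may accumulate at $c$. The states of such points are recorded as follows. A \emph{zoning} of $H$ assigns to each irreflexive $y\in H$ a set $Z(y)\subseteq H$ of reflexive states $z$ such that $z\jump y$, $O(z)=O(y)$, and $z\models\theta$ for all $\theta\in I(y)$. We put $Z(y)=\varnothing$ if $y$ is reflexive, and require $Z(y)=\varnothing$ if $\kappa\in\{D,1\}$. Let
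\[
\Sc(y):=Z(y)\cup(\Up(y)\cap H),\qquad N(y):=\{y\}\cup\Sc(y).
\]
A \emph{position} is a pair $\langle x,y\rangle$ with $y\in H$ and $x\in\{y\}\cup Z(y)$. An \emph{$S$-exit} from $\langle x,y\rangle$ to $w\in S$ is one of the following:
\begin{itemize}
\item[(E1)] the equality $x=y=w$;
\item[(E2)] the relation $x\jump w$, where $w\in\Sc(y)$;
\item[(E3)] a tame loop at $w$ that feeds $x$ and has all labels in $S\cap\Sc(y)$.
\end{itemize}
Let $S=\{w\in H:w\models\alpha\}$. A \emph{$\xi$-witness} for a position consists of an $S$-exit to some $w_0$ and a sequence $w_0,\dots,w_k$ in $H$, $k\ge0$, such that consecutive terms are $S$-linked, $w_i\in S$ for $i<k$, $w_k\models\beta$, and $\xi^+\in G(w_k)$.

\begin{definition}
A \emph{$\kappa$-quasimodel} is a set $H$ of states with a zoning $Z$ such that:
\begin{itemize}
\item[(Q1)] if $x\in H$ and $\theta\in\Sigma_\Box\setminus(O(x)\cup I(x))$ fails in at most one member of $x$, then some state in $\Sc(x)$ satisfies $\neg\theta$;
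\item[(Q2)] every position $\langle x,y\rangle$ with $\xi^+\in G(x)$ has a $\xi$-witness, unless $x\neq y$ and $\xi^+\in G(y)$.
\end{itemize}
\end{definition}

\section{The Canonical Quasimodel}\label{S:canonical}

We now show that the states of the maximal consistent sets form a quasimodel. Derivability and consistency refer to $\TLR_\kappa$.

Let $R$ be the canonical relation for $\Box$ on maximal consistent sets. By $\mathbf{wK4}$, $\Gamma R\Delta R\Gamma'$ implies $\Gamma R\Gamma'$ or $\Gamma=\Gamma'$. Two sets are in the same \emph{cluster} if they are equal or related in both directions. Call $\Gamma$ \emph{isolated} if it contains some $\delta_\theta$; such a set is not related to itself. Call two sets \emph{twins} if they are equal, or are both isolated and in the same cluster. Put
\[
\chi^\approx:=\chi\vee\bigvee_{\theta,\theta'\in\Sigma_\Box}\big(\delta_\theta\wedge\Diamond(\delta_{\theta'}\wedge\chi\wedge\Diamond\delta_\theta)\big).
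\]
If $\delta_\theta\in\Gamma\cap\Gamma'$ and $\Gamma R\Delta R\Gamma'$, then $\Gamma'=\Gamma$. It follows that $\chi^\approx\in\Gamma$ iff $\chi$ belongs to a twin of $\Gamma$.

Let $\st(\Gamma)$ have as members the types $\Delta\cap\Sigma$ of the twins $\Delta$ of $\Gamma$, and put $G(\st(\Gamma)):=\{A\in\Reg':\gamma(A)\in\Gamma\}$. Let $H$ be the set of all $\st(\Gamma)$. For irreflexive $y\in H$, let $Z(y)$ consist of the states of the non-isolated sets that share a cluster with a set of state $y$. Each $x\in H$ has a formula $\f x$ such that $\f x\in\Gamma$ iff $\st(\Gamma)=x$. For a set $S$ of states, put $\f S:=\bigvee_{x\in S\cap H}\f x$.

\begin{lemma}\label{L:states}
The elements of $H$ are states, twins have the same state, $Z$ is a zoning, and (Q1) holds. If $\Gamma R\Delta$ and $x=\st(\Gamma)$, then $\st(\Delta)\in N(x)$; moreover, $\st(\Delta)\in\Up(x)$ if $\Delta$ is outside the cluster of $\Gamma$.
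\end{lemma}
\begin{proof}
Let $\delta_\theta\in\Gamma$, and let $\Delta\neq\Gamma$ be in its cluster. If $\gamma(\phi,\psi)\in\Gamma$, then (B2) for $\delta_\theta\wedge\gamma(\phi,\psi)$ gives $\gamma(\delta_\theta\wedge\gamma(\phi,\psi))\in\Delta$, and (B1) gives $\gamma(\phi,\psi)\in\Delta$. Hence twins contain the same $\gamma$-formulas and have the same state.

Formulas $\boxdot\theta$ persist along $R$, and distinct sets in a cluster are related. This gives (S1) and, with the previous paragraph, the conditions on $Z$. Here we note that distinct twins are excluded by the axiom of $\TLR_0$, and that isolated sets have trivial clusters if $R$ is transitive. Condition (S2) follows from (A2) and (Mon). Condition (S3) follows by c-reasoning, since $\xi$ has a constant truth value on the interior of any path through $\alpha$.

Let $\Gamma R\Delta$. Then $O(x)\subseteq O(\st(\Delta))$. Suppose that $\Delta$ is outside the cluster of $\Gamma$, and let $\theta\in I(x)$, so that $\delta_\theta$ belongs to a twin $\Gamma'$ of $\Gamma$. Then $\Gamma'$ is related to $\Delta$ and to all its successors, so $\boxdot\theta\in\Delta$. Thus $\st(\Delta)\in\Up(x)$. If $\Delta$ is in the cluster, then $\st(\Delta)\in\Up(x)$ for reflexive $x$, and $\st(\Delta)\in\{x\}\cup Z(x)$ for irreflexive $x$.

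For (Q1), choose $\Gamma$ of state $x$, with $\neg\theta\in\Gamma$ if some member of $x$ fails $\theta$. As $\Box\theta\notin\Gamma$, some successor $\Delta$ of $\Gamma$ contains $\neg\theta$. If $x$ is irreflexive, then $\Delta$ is not a twin of $\Gamma$, since distinct twins have distinct types and $\Delta\neq\Gamma$. In either case $\st(\Delta)\in\Sc(x)$.
\end{proof}

\begin{lemma}\label{L:derive}
Let $x,y\in H$, $S\subseteq H$ and $A\in\Reg$.
\begin{itemize}
\item[(a)] $\vdash\gamma(\chi^\approx,\psi)\to\gamma(\chi,\psi)$.
\item[(b)] If $y$ is irreflexive and $\f x\wedge\gamma(\f y)$ is consistent, then $x=y$ or $x\jump y$.
\item[(c)] Suppose that every $z\in S$ with $z\not\models A$ is irreflexive, has $A\in J(z)$, and satisfies $\vdash\f z\to\neg\gamma(\f{S\cap\Up(z)})$. Then $\vdash\gamma(\f S,\psi)\to\gamma(A,\psi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Remove the disjuncts of $\chi^\approx$ one at a time by (B3) and (Mon).

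(b) Take $\theta\in I(y)$. Then $\vdash\f y\to(\delta_\theta\wedge\f y)^\approx$, so $\f x\wedge\gamma(\delta_\theta\wedge\f y)$ is consistent by (a). If $\kappa=1$, then (A8) gives $x=y$. Otherwise, (B1) gives $G(y)\subseteq G(x)$. Also $\vdash\gamma(\f y)\to\overline{\f y}$ by c-reasoning, so $y\in N(x)$. As $y$ is irreflexive, $y=x$ or $y\in\Up(x)$.

(c) Let $\st(\Gamma)=z\in S$. If $z\models A$, then $A^\approx\in\Gamma$. Otherwise $\Gamma$ contains $\delta_\theta$ and $\gamma(\delta_{\theta'}\wedge A^\approx)$ for some $\theta,\theta'$. By Lemma~\ref{L:states} it contains $\boxdot(\overline{\delta_\theta}\vee\f{\Up(z)})$, and hence $\neg\gamma(\f S\wedge\neg\overline{\delta_\theta})$ by c-reasoning. Now apply (B4$_n$) with $\phi=\f S$, $\chi=A^\approx$ and all pairs $\langle\delta_\theta,\delta_{\theta'}\rangle$, followed by (a).
\end{proof}

A \emph{trace} is a map $\lambda:[0,1]\to H$ such that each $t$ has a neighborhood with labels in $N(\lambda(t))$, and such that for all $r\neq s$ the formula $\f{\lambda(r)}\wedge\gamma(\f S,\f{\lambda(s)})$ is consistent, where $S$ is the set of labels strictly between $r$ and $s$. Reverses of traces and their restrictions to closed subintervals, suitably rescaled, are traces. The \emph{germ} of a trace is the set of labels that it takes at arbitrarily small $t>0$.

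\begin{lemma}\label{L:trace}
If $\f x\wedge\boxdot\f U\wedge\gamma(\f S,\f y)$ is consistent, then some trace from $x$ to $y$ has its interior labels in $S$ and its germ contained in $U$.
\end{lemma}
\begin{proof}
Take a variable $p_z$ for each $z\in H$, and write $p_V:=\bigvee_{z\in V}p_z$. Let the c-formula $\Theta$ say that exactly one $p_z$ holds, that $p_z\to\boxdot p_{N(z)}$ for all $z$, and that $\neg(p_z\wedge\gamma(p_V,p_w))$ whenever $\f z\wedge\gamma(\f V,\f w)$ is inconsistent. The substitution $p_z\mapsto\f z$ turns $\Theta$ into a theorem. So $\Theta\wedge p_x\wedge\boxdot p_U\wedge\gamma(\Theta\wedge p_S,\Theta\wedge p_y)$ has a consistent instance, and by c-reasoning it is satisfiable. The variables along a witnessing path define the required trace.
\end{proof}

It remains to replace traces by tame arcs. Call $x\in S$ \emph{$S$-sharp} if some tame loop at $x$ has all labels in $S$. Reflexive states are $S$-sharp by (C1).

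\begin{lemma}\label{L:tour}
Let $K$ be a component of $\Gr(S)$. If $w\in K$ is $S$-sharp, then there is a \emph{tour} of $K$ at $w$: a tame loop at $w$ with all labels in $S$, on which every $S$-sharp state of $K$ occurs at a sharp time and every other state of $K$ occurs on a plateau. If $K$ has no $S$-sharp state, then it is a singleton.
\end{lemma}
\begin{proof}
If an edge of $\Gr(S)$ is given by an arc, then both its ends are $S$-sharp by (C3). If it is given by $x\jump y$, then $x$ is $S$-sharp by (C2). If $y$ is $S$-sharp too, then (C4) applied to a loop at $y$ gives an arc from $x$ to $y$. If it is not, then any two neighbors $x,z$ of $y$ are joined by $\langle x,y,z\rangle$. So tame arcs with labels in $S$ connect all $S$-sharp states of $K$. Concatenate them, inserting an arc $\langle x,y,x\rangle$ for each remaining $y\in K$.
\end{proof}

\begin{lemma}\label{L:main}
Let $S\subseteq H$.
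\begin{itemize}
\item[(a)] If $y\in S$ is irreflexive and $\f y\wedge\gamma(\f{S\cap\Up(y)})$ is consistent, then $y$ is $S$-sharp.
\item[(b)] If $S$ is the set of all labels of a trace, then $\Gr(S)$ is connected.
\item[(c)] If $S$ is the germ of a trace starting at $x$, then either $S=\{y\}$ for an irreflexive $y$ with $x=y$ or $x\jump y$, or some tame loop with all labels in $S$ feeds $x$.
\item[(d)] Under the hypothesis of (c), either $x\in S$ or $x$ is $S$-linked to an element of $S$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove the four statements together by induction on $|S|$.

(a) By (A0) and Lemma~\ref{L:trace}, some trace starting at $y$ has its germ inside $S\cap\Up(y)$, which does not contain $y$. Apply (c) to this germ, and then use (C2), or (C5) and (C3).

Together with Lemma~\ref{L:derive}(c), statement (a) gives:
\begin{itemize}
\item[($\dagger$)] if every component of $\Gr(S)$ has an $A$-clear tour, then $\vdash\gamma(\f S,\psi)\to\gamma(A,\psi)$.
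\end{itemize}

(b) Suppose that $S$ is the set of labels of a trace $\lambda$ and that $\Gr(S)$ is disconnected. Take a time at which the component of $\lambda(t)$ is not locally constant, and let $x$ be its label. Restrict $\lambda$ to a small interval around that time. By the induction hypothesis, all of $S$ still occurs. So we may assume $S\subseteq N(x)$, whence $O(x)\subseteq O(z)$ for all $z\in S$. Put $M:=\{z\in S:O(z)=O(x)\}$. The set $F:=\lambda^{-1}[M]$ is nonempty and closed. Every component of $\Gr(S)$ is smaller than $S$, so (d) yields:
\begin{itemize}
\item[($*$)] if the labels on an open interval lie in one component, then so do the labels of its endpoints.
\end{itemize}
On each complementary interval of $F$ the labels lie in $S\setminus M$. By induction they lie in one component, and by ($*$) so do the labels of the endpoints. Hence every component meets $M$.

We claim that every component $K$ contains a reflexive element of $M$. Suppose not. We show that $\lambda^{-1}[K]$ is open. This is clear at times outside $F$. Let $t\in F$ have the label $y\in K$, which is then irreflexive. The times of $F$ near $t$ have labels in $\{y\}\cup(Z(y)\cap S)\subseteq K$. Every other time near $t$ lies in a complementary interval with such an endpoint, so its label is in $K$ as well. Thus $\lambda^{-1}[K]$ is a nonempty proper open subset of $[0,1]$, which contradicts ($*$).

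For each component $K_i$, choose a reflexive $w_i\in K_i\cap M$ and a tour $\ell_i$ at $w_i$. We check the color condition of (C6). If all $\ell_i$ are $\xi^0$-clear, then $\f{w_i}\wedge\gamma(\alpha,\f{w_j})$ is consistent for $i\ne j$, by ($\dagger$) and the definition of a trace. By (A1), if $w_j$ has color $+$, then so does $w_i$. So the shuffle of the tours is tame. It links $w_1$ to $w_2$, a contradiction.

(c) The formula $\f x\wedge\gamma(\f S)$ is consistent, and $S$ is the set of all labels of some restriction of the trace. So $\Gr(S)$ is connected by (b). If it has a tour, then the tour feeds $x$ by ($\dagger$). Otherwise $S$ consists of one irreflexive state, and Lemma~\ref{L:derive}(b) applies.

(d) This is clear in the first case of (c). In the second, use (C5) if $S\subseteq\Up(x)$. Otherwise, since $S\subseteq N(x)$, the set $S$ contains $x$ or some $z\in Z(x)$, and $z\jump x$.
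\end{proof}

\begin{proposition}\label{P:canonical}
The pair $\langle H,Z\rangle$ is a $\kappa$-quasimodel. Every consistent formula of $\Sigma$ is satisfied by one of its states.
\end{proposition}
\begin{proof}
Only (Q2) remains. Let $\langle x,y\rangle$ be a position with $\xi^+\in G(x)$, where $x=y$ or $\xi^+\notin G(y)$. Put $S:=\{w\in H:w\models\alpha\}$ and $S^+:=\{w\in H:w\models\xi^+\}$. By Lemma~\ref{L:states} and the definition of $Z$, some $\Gamma$ of state $x$ contains $\boxdot\f{N(y)}$. It also contains $\xi$. By (A5), (Mon) and (A0), it contains $\gamma(\f{S^+},\f v)$ for some $v\models\beta$. Lemma~\ref{L:trace} gives a trace from $x$ to $v$ with interior labels in $S^+$ and with germ $S_0\subseteq N(y)$. By Lemma~\ref{L:main}(b), its interior labels lie in one component $K$ of $\Gr(S)$.

If $x=y\in S$, then $x\in K$, and we use (E1). Otherwise $y\notin S^+$, so $S_0\subseteq\Sc(y)$; moreover, $x$ is reflexive or outside $S_0$. Then Lemma~\ref{L:main}(c) gives an exit (E2) or (E3) to an element of $K$.

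By Lemma~\ref{L:main}(d) for the reverse trace, $v$ belongs to $K$ or is $S$-linked to an element of $K$. Finally, $\f v\wedge\gamma(\f{S^+})$ is consistent, so $\xi^+\in G(v)$ by Lemma~\ref{L:derive}(a).
\end{proof}

\section{Tree Unraveling}\label{S:tree}

In this section we turn an arbitrary $\kappa$-quasimodel $\langle H,Z\rangle$ and a state $x_0\in H$ into a model. We glue small spaces into a tree $Y$ and then control all paths in $Y$. The second step is the delicate one, because a path between two nodes need not visit the nodes between them.

\textbf{The tree.}
Each node $a$ will have a state $\st(a)$ and a \emph{center} $a^\circ$, such that $\langle\st(a),\st(a^\circ)\rangle$ is a position. The node is \emph{free} if $a^\circ=a$. We apply $\models$, $G$, $J$, $O$, $I$ and the words ``reflexive'' and ``color'' to nodes through their states. The tree is made of three kinds of \emph{cells}, each with two ends:
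\begin{itemize}
\item a \emph{twig} is a discrete two-point space;
\item a \emph{jump} is a Sierpi\'nski space $\{a,b\}$ with $a\in\cl\{b\}$ and $\st(a)\jump\st(b)$;
\item a \emph{segment} is the quotient of $[0,1]$ obtained from a tame arc or a lead by collapsing each plateau to a point. Plateau nodes are open in it, and sharp nodes are closed.
\end{itemize}
A cell is attached by one of its ends, its \emph{root}, to an existing node. Its other nodes are \emph{created} by the cell, and the root is their parent. Start with a free node of state $x_0$, and in $\omega$ rounds process every node $a$ once, as follows.
\begin{enumerate}
\item If $a$ is free, then for each $\theta$ as in (Q1) attach $\aleph_1$ twigs at $a$, whose new ends have the state that (Q1) provides.
\item For each $\xi$ for which (Q2) provides a witness at the position of $a$, attach a chain of cells, each at the far end of the previous one. The exit contributes nothing for (E1), a jump for (E2), and for (E3) the \emph{exit segment} given by the lead from $\st(a)$ along the loop. Each link then contributes a jump or a segment.
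\end{enumerate}
A node created by a twig or an exit segment at $a$ is called \emph{subordinate} to $a^\circ$ if its state lies in $Z(\st(a^\circ))$. It gets the center $a^\circ$, unless it is the far end of a segment. All other nodes are free. So a node $b$ subordinate to $c$ is a reflexive descendant of $c$, and all its ancestors strictly between $b$ and $c$ have center $c$ and are subordinate to $c$.

Let $Y$ be the set of nodes. Declare $U\subseteq Y$ open if:
\begin{itemize}
\item[(O1)] $U\cap K$ is open in $K$ for every cell $K$;
\item[(O2)] for each $a\in U$, all but countably many twigs attached at $a$ lie in $U$;
\item[(O3)] if $b\in U$ is subordinate to $c$, then $c\in U$.
\end{itemize}
Write $b\lessdot c$ if $b$ is subordinate to $c$, or if $b\neq c$ lies in the closure of $c$ within a cell. We call the latter a \emph{cell edge}. In both cases $\st(b)\jump\st(c)$. So the reflexive transitive closure $\preceq$ of $\lessdot$ is a partial order, and $b\preceq c$ implies $G(c)\subseteq G(b)$. Upper ends of edges are irreflexive, so in an increasing chain all edges after the first are cell edges.

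\begin{lemma}\label{L:closure}
The closure of $\{c\}$ is $\dn c:=\{b:b\preceq c\}$.
\end{lemma}
\begin{proof}
Open sets are upward closed, so it suffices to show that the complement of $\dn c$ is open. Condition (O3) is clear. If $a\notin\dn c$ and the new end $b$ of a twig at $a$ lies in $\dn c$, then the chain from $b$ to $c$ uses only cell edges. So $c$ is $b$ or a descendant of $b$. There is at most one such $b$, which gives (O2).

For (O1), fix a cell $K$. Since the cells form a tree, every descending chain of cell edges from $c$ that reaches $K$ does so first at one and the same node $e$, and does not return to $K$ after leaving it. The nodes of $K$ reached by such chains therefore form the closure of $e$ in $K$, or the empty set. Any other node of $\dn c\cap K$ is subordinate to some $a\preceq c$. If it is the root of $K$, then it is reflexive, and so a closed point of $K$. If it is created by $K$, then $\dn c$ contains the root of $K$ and all nodes of $K$ subordinate to $a$, and these form a closed subset of $K$ by (R2).
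\end{proof}

A \emph{subtree} is a set of cells that contains, with each cell, the cell that created its root, if there is one. We identify it with the set of its nodes, always including the initial node. It is \emph{finite} if it has finitely many cells. Its \emph{retraction} $\rho$ fixes its nodes and sends every other node to its nearest ancestor in the subtree. By the description of subordinate nodes, $\rho$ either collapses an edge or maps it to an edge. So $\rho$ preserves $\preceq$.

For a finite subtree $Y_0$, if $U\subseteq Y_0$ satisfies (O1) and (O3) within $Y_0$, then $\rho^{-1}[U]$ is open in $Y$. Hence $\rho$ is continuous, and (O1) and (O3) alone describe the subspace topology of $Y_0$.

\begin{lemma}\label{L:retract}
Let $\pi$ be a path in $Y$. Every finite subtree extends to a finite subtree $Y_0$ whose retraction $\rho$ has the following property. The path $\sigma:=\rho\circ\pi$ satisfies $\sigma(t)\preceq\pi(t)$ for all $t$, and it is locally constant on the set $\{t:\sigma(t)\ne\pi(t)\}$, which is open.
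\end{lemma}
\begin{proof}
We first find $Y_0$ such that every value of $\pi$ is $\succeq$ some node of $Y_0$. If there is none, choose increasing finite subtrees $Y_n$ and values $c_n\in Y_{n+1}$ of $\pi$ with $\dn c_n\cap Y_n=\varnothing$. The retraction onto $\bigcup_nY_n$ fixes every $c_n$ and maps each cell $K$ into some $Y_m$. So $\dn c_n$ meets $K$ only if $n<m$. Hence the sets $\bigcup_{n\ge k}\dn c_n$ are closed, where for (O2) we use that the union is countable. They decrease, have empty intersection, and all meet the compact image of $\pi$. This is impossible.

Now let $c=\pi(t)\notin Y_0$. Take an increasing chain from $Y_0$ to $c$, and let $b$ be its last node in $Y_0$. A node of $Y_0$ can be subordinate only to a node of $Y_0$. So the chain from $b$ onward consists of cell edges in cells outside $Y_0$, and $\rho(c)=b\prec c$. Its last edge lies in the cell that created $c$, since the chain cannot reach a descendant of $c$ before it reaches $c$. Thus $c$ is an open point of that cell. As $c$ is irreflexive, no descendant of $c$ is subordinate to a proper ancestor of $c$. It follows that $c$ together with its descendants forms an open set. This set misses $Y_0$, and $\rho$ is constant on it.
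\end{proof}

\begin{lemma}\label{L:germ}
If $\pi$ is a path in $Y$, $A\in\Reg$, and $\pi(t)\models A$ for $0<t<1$, then $A\in G(\pi(0))$.
\end{lemma}
\begin{proof}
Take $Y_0$ and $\sigma$ as in Lemma~\ref{L:retract}, with $\pi(0),\pi(\frac12),\pi(1)\in Y_0$. Call these three nodes and the ends of the cells of $Y_0$ \emph{vertices}. There are finitely many of them. Any other node of $Y_0$ lies in exactly one cell of $Y_0$, a segment, and no node of $Y_0$ is subordinate to it. Hence a closed subset of a segment that contains no vertex is closed in $Y_0$.

Call a node $a$ \emph{active} if $A\in G(a)$, and \emph{inert} otherwise. Let $F$ be the union of the sets $\dn c\cap Y_0$ over all active vertices $c$. It is closed and consists of active nodes. A \emph{barrier} is a non-vertex node of $Y_0$ that comes from an $A$-obstacle. Let $W$ be the set of active nodes of $Y_0$ that are not barriers.

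\smallskip\noindent\emph{Claim 1: $\sigma[(0,1)]\subseteq W$.}
For $0<t<1$, the node $\sigma(t)\preceq\pi(t)$ is active. If it is a plateau node, then $\pi(t)$ is irreflexive, so $A\in J(\pi(t))\subseteq J(\sigma(t))$, and $\sigma(t)$ is not a barrier. Let $b$ be a sharp barrier. Then $b$ is closed in $Y_0$, and $\pi$ omits $b$ on $(0,1)$. By Lemma~\ref{L:retract}, the set $\{t\in(0,1):\sigma(t)=b\}$ is clopen in $(0,1)$. It does not contain $\frac12$, so it is empty.

\smallskip\noindent\emph{Claim 2: the image of $\sigma$ lies in a closed set $E\subseteq Y_0$ that contains no inert vertex.}
Consider an inert vertex $a$, a segment of $Y_0$ in which $a$ is sharp, and a side of $a$ in that segment on which no plateau is adjacent to $a$. By (R3), barriers $b_0,b_1,\dots$ converge monotonically to $a$ on that side. The corresponding \emph{tail} consists of the nodes strictly between $a$ and $b_0$, together with $b_0$ if it is a plateau node. Choose the finitely many tails so short that they are pairwise disjoint, contain no vertex, and miss $F$.

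Let $V$ be the union of the tails and of the nodes of $Y_0$ that are $\succeq$ an inert vertex. It satisfies (O1) by construction. It misses $F$, so a node of $V$ can be subordinate only to an inert vertex, which gives (O3). Thus $V$ is open in $Y_0$.

Now $W$ is the disjoint union of $W\setminus V$ and the countably many sets $W\cap Q$, where $Q$ is the set of nodes strictly between some $b_i$ and $b_{i+1}$. The closure of $Q$ lies in $Q\cup\{b_i,b_{i+1}\}$. So each of these pieces is closed in $W$, and its closure in $Y_0$ contains no inert vertex. By Claim 1 and Sierpi\'nski's theorem, applied to the compact subintervals of $(0,1)$, the set $\sigma[(0,1)]$ lies in one piece. Let $E$ be the closure of that piece.

\smallskip
The vertex $\pi(0)=\sigma(0)$ belongs to $E$, so it is active.
\end{proof}

\begin{lemma}\label{L:color}
If $\pi$ is a path in $Y$ and $\pi(t)\models\alpha$ for all $t\in[0,1]$, then $\pi(0)$ and $\pi(1)$ have the same color.
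\end{lemma}
\begin{proof}
We keep the notation of the previous proof, with $A=\xi^0$. For each $t$ there is a $t'$ with $\pi(t')\preceq\sigma(t)\preceq\pi(t)$. Indeed, take $t'=t$ if $\sigma(t)=\pi(t)$, and otherwise take an endpoint of the component of $t$ in the open set of Lemma~\ref{L:retract}. Hence $G(\sigma(t))$ contains exactly one of $\xi^+,\xi^-$, and its sign is the color of $\pi(t)$. We call this the color of $t$.

By (S3), $F=F^+\cup F^-$, where $F^\pm$ is the union of the sets $\dn c\cap Y_0$ over the active vertices $c$ with $\xi^\pm\in G(c)$. The set $\sigma^{-1}[F^\pm]$ is closed, and its times have color $\pm$. Also $0,1\in\sigma^{-1}[F]$. So if $0$ and $1$ differ in color, then some interval $(r,s)$ has endpoints of different colors and is mapped by $\sigma$ into $E\setminus F$.

The set $E\setminus F$ contains no vertex. If $U$ is an open subset of a segment of $Y_0$, then $(U\setminus F)\cup(Y_0\setminus E)$ is open in $Y_0$. Indeed, every vertex in $U\setminus F$, and every vertex to which a node of $U\setminus F$ is subordinate, is inert and hence outside $E$. So $U\cap(E\setminus F)$ is open in $E\setminus F$. It follows that $\sigma$ maps $(r,s)$ continuously into a single segment, taken with its own topology.

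The image is then an interval of that segment, and it contains no barrier by Claim 1. By (R4) and (R3), the color is constant on $(r,s)$; say it is $+$. Then $\pi(t)\models\xi^+$ on $(r,s)$, and Lemma~\ref{L:germ}, applied in both directions, shows that $r$ and $s$ have color $+$. This is a contradiction.
\end{proof}

Let $X$ be the set of pairs $\langle a,m\rangle$, where $a\in Y$ and $m$ is a member of $\st(a)$. Its open sets are the preimages of the open sets of $Y$, so a map into $X$ is a path iff its projection to $Y$ is. Make a variable $p$ true at $\langle a,m\rangle$ iff $p\in m$.

\begin{proposition}\label{P:truth}
The space $X$ is a $\kappa$-space. A formula $\chi\in\Sigma$ is true at $\langle a,m\rangle$ iff $\chi\in m$.
\end{proposition}
\begin{proof}
For each $\theta$, the set $\{b:\theta\in O(b)\}$ is open, by (R2) and the definitions of $\jump$ and $\Sc$. Next, for irreflexive $a$, the set
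\[
U_a:=\{b:b^\circ=a\}\cup\{b:\st(b)\in\Up(\st(a))\}
\]
is open. Its second part is a finite intersection of sets of the first kind. If $b^\circ=a$, then $U_a$ contains every twig and exit jump attached at $b$, and every exit segment attached at $b$ except possibly its far end. A node $b\neq a$ with center $a$ lies only in such cells and is subordinate only to $a$. In the remaining cells containing $a$, the set $U_a$ contains a neighborhood of $a$ by (R2) or by the definition of $\jump$.

If $\kappa\neq\all$, then $X$ is homeomorphic to $Y$, which is $T_0$ by Lemma~\ref{L:closure}. If $\kappa=D$, then $U_a\cap\dn a=\{a\}$ for irreflexive $a$, and reflexive nodes are closed. If $\kappa=1$, then $\preceq$ is equality. We now argue by induction on $\chi$; the Boolean steps are trivial.

\smallskip\noindent\textbf{Case $\chi=\Box\theta$.}
If $\theta\in O(m)$, use the open set $\{b:\theta\in O(b)\}$. If $\theta\in I(m)$, use $U_a$, together with (S1) and the definition of a zoning.

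Now let $\Box\theta\notin m$. Every neighborhood of $\langle a,m\rangle$ contains all points over $a$ and over $a^\circ$. So we are done if one of these, other than $\langle a,m\rangle$, fails $\theta$. Otherwise $\theta\notin O(a^\circ)\cup I(a^\circ)$, and $\theta$ fails in at most one member of $\st(a^\circ)$. Then (Q1) and (O2) give uncountably many points failing $\theta$ in every neighborhood.

\smallskip\noindent\textbf{Case $\chi=\xi=\gamma(\alpha,\beta)$.}
Suppose that $\xi$ is true at $\langle a,m\rangle$, and project a witnessing path to a path $\pi$ in $Y$. By Lemma~\ref{L:color}, its interior has a single color. If that color were $-$, then Lemma~\ref{L:germ} would give $\xi^-\in G(\pi(1))$, contrary to $\pi(1)\models\beta$ and (S3). So it is $+$, whence $\xi^+\in G(a)$ and $\xi\in m$.

Conversely, let $\xi^+\in G(a)$. It suffices to find a path in $Y$ from $a$ through nodes satisfying $\alpha$ to a node satisfying $\beta$, since we can then choose suitable members. If $a$ is not free and $\xi^+\in G(a^\circ)$, take such a path for $a^\circ$ and move its start to $a\preceq a^\circ$. Otherwise, follow the chain of cells attached at $a$ for $\xi$, or use a constant path if that chain is empty.

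This works directly unless the last cell is a jump $b\lessdot c$ from its root $b$ up to a node $c\not\models\alpha$. In that case $c$ is free and $\xi^+\in G(c)$. So the exit attached at $c$ for $\xi$ gives a path $\tau$ from $c$ with $\tau(t)\models\alpha$ for $t>0$. Traverse $\tau$ with its start moved to $b$, and then traverse $\tau$ backwards to $c$.
\end{proof}

Combining the last two sections, we obtain the main result.

\begin{theorem}\label{T:complete}
Let $\kappa\in\{\all,0,D,1\}$, let $\phi$ be a formula, and let $\Sigma$ be its set of subformulas. The following are equivalent:
\begin{itemize}
\item[(1)] $\phi$ is satisfiable in a $\kappa$-space;
\item[(2)] $\phi$ is consistent in $\TLR_\kappa$;
\item[(3)] $\phi$ is satisfied by a state of some $\kappa$-quasimodel.
\end{itemize}
In particular, $\TLR_\all$, $\TLR_0$ and $\TLR_D$ are the logics of all spaces, of $T_0$ spaces and of $T_D$ spaces.
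\end{theorem}
\begin{proof}
Propositions~\ref{P:sound}, \ref{P:canonical} and~\ref{P:truth} give (1)$\Rightarrow$(2), (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1), respectively.
\end{proof}

\section{Complexity}

Quasimodels can be found in exponential time, and we show that this is optimal.

\begin{theorem}\label{T:complexity}
Each of $\TLR_\all$, $\TLR_0$, $\TLR_D$ and $\TLR$ is \textsc{ExpTime}-complete. The lower bound holds for formulas without $\Box$, over any class of spaces that contains all metric spaces.
\end{theorem}
\begin{proof}
\textbf{Upper bound.} Let $n=|\Sigma|$. By (S1), distinct members of a state have disjoint sets $I(m)$. So a state has at most $n$ members, and there are $2^{O(n^2)}$ states.

Start with all states and the largest zoning. Repeatedly delete a state $y$ if it violates (Q1) or if $\langle y,y\rangle$ violates (Q2), and delete $x$ from $Z(y)$ if $\langle x,y\rangle$ violates (Q2). Deleted states are also removed from all zones. Enlarging $H$ and $Z$ preserves witnesses, so no part of a quasimodel is ever deleted. After $2^{O(n^2)}$ steps we reach the largest quasimodel, possibly empty, and Theorem~\ref{T:complete}(3) can be checked there.

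It remains to test (Q2). The \emph{summary} of an arc $\lambda$ consists of $\lambda(0)$, $\lambda(1)$, the set $\bigcap_{0<t<1}O(\lambda(t))$, and the set of regions for which $(0,1)$ is clear. There are $2^{O(n^2)}$ summaries. For $S\subseteq H$, the tame arcs with interior labels in $S$ are generated by (C1)--(C6) from arcs of the same kind, with junctions and base points of loops in $S$. Whether a rule applies, and the summary of its result, depend only on the summaries of its premises and the states it mentions.

In (C6) we may assume $k\le3n+2$. Indeed, keep $\ell_1$, $\ell_2$ and, for each region for which some loop is not clear, one such loop. This preserves both the hypothesis and the summary. Hence the summaries of all tame arcs with interior labels in $S$ can be computed by saturation in time $2^{O(n^3)}$. They determine the $S$-links and the loops required in (E3). Only the sets $S=\{w\in H:w\models\alpha\}$ and $S\cap\Sc(y)$ are needed, and the search for a witness is then graph reachability.

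\smallskip\noindent\textbf{Lower bound.} Given basic modal formulas $\phi$ and $\psi$, it is \textsc{ExpTime}-hard to decide whether some Kripke model makes $\phi$ true everywhere and $\psi$ true somewhere~\cite{Spa93}. Take a variable $e$ and a variable $q_\chi$ for each subformula $\chi$ of $\phi$ or $\psi$, with $\Diamond$ as the primitive modality. Let $\Theta$ be the conjunction of $q_\phi$, of the truth tables for the Boolean subformulas, and of the equivalences
\[
q_{\Diamond\chi}\leftrightarrow\big(e\wedge\gamma(e,\neg e\wedge q_\chi)\big)\vee\big(\neg e\wedge\gamma(\neg e,e\wedge q_\chi)\big).
\]
Suppose that $q_\psi\wedge\neg\gamma(\top,\neg\Theta)$ holds at a point of some space. Then $\Theta$ holds on the path component of that point. Relate $y$ to $z$ if they disagree on $e$ and some path from $y$ to $z$ agrees with $y$ on $e$ throughout its interior. This turns the component into a Kripke model as required.

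Conversely, take a required Kripke model that is a tree with $\psi$ at the root, and realize it as a metric tree with edges of length one. Let $q_\chi$ hold at the vertices satisfying $\chi$, and let $e$ hold at the vertices of even depth. Give each interior point of an edge the valuation of the parent. The components of $\val e$ and of $\val{\neg e}$ each consist of a vertex and the open edges to its children, and their closures add just those children. So $\Theta$ holds everywhere.
\end{proof}

\section{Non-finite Axiomatizability}

We finish by showing that the infinite family (B4$_n$) cannot be avoided. A \emph{rule} has finitely many premises and a conclusion, and may be applied under any substitution. Axioms are rules without premises. A rule is \emph{$T_D$-sound} if, in every model on a $T_D$ space in which its premises hold everywhere, its conclusion holds everywhere. Modus ponens, necessitation, (Mon) and all theorems of $\TLR_D$ are $T_D$-sound.

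\begin{theorem}\label{T:nfa}
No finite set of $T_D$-sound rules derives all the axioms (B4$_n$). Hence no logic between $\TLR_\all$ and $\TLR_D$ is finitely axiomatizable. In particular, this holds for the logics of all spaces, of $T_0$ spaces and of $T_D$ spaces.
\end{theorem}
\begin{proof}
Let $W_n=\{o,a,c_1,\dots,c_n,u\}$, and interpret $\Box$ by the strict linear order $R$ in which the points are listed. Let $<$ be the partial order generated by $a<c_j<u$ for all $j$. Call $S\subseteq W_n$ \emph{rich} if it includes $\{a,c_1,\dots,c_n\}$ or some set $\{a,c_j,u\}$. Say that $w$ \emph{touches} $S$ at $v\in S$ if $w=v$, or $w<v$, or $w=o$, $v=a$ and $S$ is rich. Make $S$ a graph by joining $v$ and $v'$ if $v$ touches $S$ at $v'$. Let $\gamma(\phi,\psi)$ hold at $w$ if $w$ and some point of $\val\psi$ touch $\val\phi$ at points of the same component. Thus $\gamma(\phi)$ holds at $w$ iff $w$ touches $\val\phi$.

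This structure refutes (B4$_n$) at $o$. Take $\val\phi=\{a,c_1,\dots,c_n\}$, $\val\chi=\{a,u\}$, $\val{\delta_j}=\{c_j\}$, $\val{\eps_j}=\{u\}$ and $\psi=\top$. Each $c_j$ touches $\{u\}$ but does not touch $\val{\phi\wedge\neg\overline{\delta_j}}=\{c_k:k>j\}$. So the antecedent amounts to $\gamma(\phi)$. The set $\val\phi$ is rich and $\val\chi$ is not.

It now suffices to show that every $T_D$-sound rule with fewer than $n$ subformulas of the form $\Box\theta$ preserves global truth in $W_n$ under every valuation. Suppose that some valuation makes the premises true everywhere and the conclusion false somewhere. Each $\neg\theta\wedge\Box\theta$ holds at one point at most. So some $c_i$ satisfies $\Box\theta\to\theta$ for all subformulas $\Box\theta$ of the rule. Add $\langle c_i,c_i\rangle$ to $R$; this changes the truth value of no subformula of the rule.

For each $w$, take a fresh variable $p_w$ true only at $w$. Let $\Sigma$ consist of the subformulas of the rule and of the formulas $\Box\neg p_w$. Identify $w$ with the state whose only member is its type and with $G(w)=\{A\in\Reg':w\text{ touches }\val A\}$. Conditions (S1) and (S2) are clear. For (S3), note that $\xi$ is constant on the components of $\val\alpha$, and that if $\val\alpha$ is rich, then so is the component of $a$. For the clause on $J$, note that each $\delta_\theta$ holds at one point at most. Only $c_i$ is reflexive. Also, $wRv$ implies $v\in\Up(w)$, and $w<v\neq c_i$ implies $w\jump v$.

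We claim that $W_n$ with empty zones is a $D$-quasimodel. Condition (Q1) is immediate. For (Q2), it suffices to show that if $w$ touches $S$ at $v\ne w$, then either $w\jump v$, or some tame loop at $v$ with labels in $S\cap\Up(w)$ feeds $w$. Either alternative provides both an $S$-exit and an $S$-link. There are three cases in which we need a loop.
\begin{itemize}
\item If $w=a$ and $v=c_i$, use the constant loop.
\item If $w=o$ and $\{a,c_j,u\}\subseteq S$, concatenate $\langle a,u,c_j\rangle$ with its reverse. If this loop is $A$-clear, then $a,c_j,u\in\val A$.
\item If $w=o$ and $\{a,c_1,\dots,c_n\}\subseteq S$, concatenate the arcs $\langle a,c_j,a\rangle$ for $j\ne i$, the lead from $a$ along the constant loop at $c_i$, and the reverse of that lead. If this loop is $A$-clear, then $\val A$ contains $a$, $c_i$ and, for each $j\neq i$, either $c_j$ or $u$.
\end{itemize}
In the last two cases $\val A$ is rich, so the loop feeds $o$. This proves the claim.

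By Proposition~\ref{P:truth}, there is now a model on a $T_D$ space in which the premises hold everywhere and the conclusion fails somewhere. This contradicts the soundness of the rule.
\end{proof}

\section{Final Remarks}

Together with~\cite{GF26}, our results determine the logic of $\gamma$ and the Cantor derivative for all spaces and for each of the separation axioms $T_0$, $T_D$ and $T_1$. All four logics are \textsc{ExpTime}-complete, and only the last is finitely axiomatizable. Our countermodels use cocountable neighborhoods to keep paths under control, so the proof does not identify the logic of second countable spaces without $T_1$. Nor does it address the logic of the Euclidean plane, which was asked for in~\cite{BBCFG24,GF26}.

\end{document}
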